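\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfst}{\mathfrak{st}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\uce}{\mathfrak{uce}}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\chr}{char}

\title{Universal central extensions of commutator Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a unital associative superalgebra over an arbitrary commutative ring, with no representation of dimension $1$ or $2$. We prove that the Lie superalgebra $[R,R]$ is perfect, and that its canonical central extension by $\HC_1(R)$ is universal if and only if $R$ has none of three exceptional kinds of representation, all of dimension $3$ or $4$. No matrix units or idempotents are assumed. In particular, for every $m+n\geq 1$, the universal central extension of $\mfsl_{m|n}(A)$ has kernel $\HC_1(A)$ whenever $(m+n)\,d(A)\geq 5$, where $d(A)$ is the least dimension of a representation of $A$. The constant $5$ is optimal.
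\end{abstract}

\section{Introduction}

Many infinite dimensional Lie algebras and superalgebras are spanned by the commutators of an associative superalgebra $R$. Loop algebras of type $A$, algebras of differential operators and quantum tori give examples, and much of their representation theory takes place on a central extension. The associative product always supplies one central extension $\la R,R\ra$ of $[R,R]$, whose kernel is the cyclic homology group $\HC_1(R)$. One would like to know when this extension is universal.

The general answers so far concern matrix algebras. Kassel and Loday \cite{KL} treated $\mfsl_n(A)$ for $n\geq 5$, and the cases $n=3,4$ were completed in \cite{GS}. For an ungraded algebra $A$, the superalgebra $\mfsl_{m|n}(A)$ was studied in \cite{MP} and \cite{CGS}. For a superalgebra $A$, $\mfsl_n(A)$ was studied in \cite{CG}; see \cite{WC} for the consequences in the queer case. Chen and Sun \cite{CS} proved, over a ring $K$ containing $\frac12$, that the Steinberg superalgebra $\mfst_{m|n}(A)$ is the universal central extension of $\mfsl_{m|n}(A)$ when $m+n\geq 5$. They identified the kernel with $\HC_1(A)$ when $A$ has a homogeneous basis containing $1$, and they also settled $m+n=3,4$. Garc\'ia-Mart\'inez and Ladra \cite{GL} treated $m+n=3,4$ without inverting $2$. For $\mfsl_2(A)$ with $A$ ungraded, Gao \cite{G} described the kernel by a modification of $\HC_1(A)$. All these arguments depend on matrix units.

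In this paper we show that the matrix structure is unnecessary, and that the answer is governed by the representations of small dimension. Let $d(R)\leq\infty$ be the least dimension of a nonzero representation of $R$ over a field, the grading being ignored. Let $K$ be any commutative ring, and suppose that $d(R)\geq 3$. Our main result, Theorem \ref{main}, says that $[R,R]$ is perfect, and that $\la R,R\ra$ fails to be universal exactly when $R$ has a representation of dimension $3|0$ in characteristic $3$, of dimension $4$ in characteristic $2$, or of dimension $2|2$. For matrix superalgebras, this replaces the condition $m+n\geq 5$ of \cite{CS} by $(m+n)\,d(A)\geq 5$, with no assumption on $K$ or on the $K$-module $A$ (Theorem \ref{matrix}). It therefore reaches $\mfsl_{1|1}(A)$, $\mfsl_2(A)$ and $[A,A]$ itself. For instance, it applies to every division ring of dimension greater than $16$ over its center. We do not compute the kernel when an exceptional representation exists or when $d(R)\leq 2$.

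The proof uses multiplication by one generic element in place of the decomposition into root spaces. Separating the powers of an element by Capelli-type determinants is an idea from the theories of polynomial and functional identities, where it serves to describe Lie isomorphisms and derivations \cite{BCM}. Lie isomorphisms of $[R,R]$ in the presence of three full idempotents are treated in \cite{BKZ}. After a review in Section 2, we construct generic elements in Section 3 and prove a vanishing criterion in Section 4. In Sections 5 and 6 we extend every $2$-cocycle of $[R,R]$ to a cyclic cocycle of $R$. Section 7 contains the applications.

\section{Review of central extensions and cyclic homology}

Throughout, $K$ is a commutative unital ring, $\ot=\ot_K$, and associative algebras are unital. We follow the conventions of \cite{Ne}; in particular, $[u,u]=0$ for every even element $u$ of a Lie superalgebra. A \textit{$2$-cocycle} of a Lie superalgebra $L$ with values in a $K$-supermodule $V$ is an even, bilinear, super skew-symmetric map $\omega:L\times L\to V$ such that $\omega(u,u)=0$ for even $u$ and
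\begin{equation}\label{coc}
\omega(r,[u,v])=\omega([r,u],v)+(-1)^{|r||u|}\omega(u,[r,v]).
\end{equation}
Let $\uce(L)$ be the quotient of $L\ot L$ by these relations. If $L$ is perfect, the bracket map $\uce(L)\to L$ is the universal central extension of $L$ \cite[\S1]{Ne}.

Fix an associative $K$-superalgebra $R$, and let $L=[R,R]$ be the span of its supercommutators. A \textit{cyclic cocycle} is an even bilinear map $h:R\times R\to V$ with
\begin{equation}\label{cyc}
h(a,b)=-(-1)^{|a||b|}h(b,a),\qquad h(ab,c)=h(a,bc)+(-1)^{|a|(|b|+|c|)}h(b,ca).
\end{equation}
Let $\la R,R\ra$ be the quotient of $R\ot R$ by these relations, and let $\la a,b\ra$ be the class of $a\ot b$. The kernel of $\partial:\la R,R\ra\to L$, $\la a,b\ra\mapsto[a,b]$, is the first cyclic homology group $\HC_1(R)$. The following standard lemma reduces our problem to the extension of cocycles.

\begin{lem}\label{crit}
With the bracket $[\xi,\eta]=\la\partial\xi,\partial\eta\ra$, the module $\la R,R\ra$ is a central extension of $L$. If $L$ is perfect, this extension is universal if and only if every $2$-cocycle of $L$ extends uniquely to a cyclic cocycle of $R$.
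\end{lem}

\begin{proof}
The second relation in \eqref{cyc} implies \eqref{coc}. The map $u\mapsto\la u,u\ra$ is additive on $R_{\bar0}$ and is killed by $2$. For $|a|=|b|$ we have $\la ab,ab\ra=\la a,bab\ra\pm\la b,aba\ra=\pm\la ba,ba\ra$, so this map vanishes on $L_{\bar0}$. Thus $\la\cdot,\cdot\ra$ restricts to a $2$-cocycle of $L$, which proves the first assertion. The condition in the second assertion says that the resulting homomorphism $\uce(L)\to\la R,R\ra$ is bijective.
\end{proof}

\section{The Lie superalgebra $[R,R]$}

\subsection{Representations}

A \textit{representation} of $R$ is a nonzero $F\ot R$-module $X$, where $F$ is a field and a $K$-algebra. No grading on $X$ is required. Extending scalars, we always take $F$ algebraically closed and of cardinality greater than $\max(|R|,\aleph_0)$. We call $X$ \textit{graded of dimension $p|q$} if $X=X_{\bar0}\oplus X_{\bar1}$ with $R_iX_j\subseteq X_{i+j}$, $\dim X_{\bar0}=p$ and $\dim X_{\bar1}=q$; the case $q=0$ is allowed. Let $d(R)$ be the least dimension of a representation, with $d(R)=\infty$ if none is finite dimensional. Put $L_F=F\ot L_{\bar0}$.

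\begin{defn}
An irreducible representation $X$ is \textit{exceptional} in each of the following cases.
\begin{enumerate}
\item[(a)] $\chr F=3$ and $X$ is graded of dimension $3|0$.
\item[(b)] $\chr F=2$ and $\dim X=4$.
\item[(c)] $X$ is graded of dimension $2|2$.
\end{enumerate}
We call $R$ \textit{admissible} if $d(R)\geq3$ and $R$ has no exceptional representation.
\end{defn}

We recall two classical facts. The first rests on the cardinality argument of Amitsur and Dixmier.

\begin{lem}\label{simple}
Let $S$ be an associative $K$-algebra of cardinality at most $\max(|R|,\aleph_0)$.

(1). If $W$ is a simple $F\ot S$-module, every linear map from a finite dimensional subspace of $W$ to $W$ is induced by an element of $F\ot S$.

(2). If $M\neq0$ is a finitely generated $S$-module, then $F\ot M$ has a simple quotient for some $F$.
\end{lem}

\begin{proof}
The commutant of $W$ is a division algebra of dimension less than $|F|$. If it contained $\theta\notin F$, the elements $(\theta-\alpha)^{-1}$, $\alpha\in F$, would be linearly independent. So the commutant is $F$, and (1) is Jacobson's density theorem. In (2) we may assume that $M$ is simple. Then $M$ is a vector space over the fraction field of $K/\mathrm{Ann}_K(M)$, and we take $F$ containing that field.
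\end{proof}

\begin{lem}\label{image}
Let $X$ be an irreducible representation of $R$.

(1). If $X$ is graded, every even operator of supertrace zero on a finite dimensional graded subspace is induced by an element of $L_F$.

(2). If $X$ is not graded, every operator of trace zero on a finite dimensional subspace is induced by an element of $L_F$.

(3). If $\dim X<\infty$, the image of $L_F$ in $\End X$ consists exactly of these operators, unless $X$ is not graded and $\chr F\neq2$. In that case the image is $\End X$.
\end{lem}

\begin{proof}
In (1), Lemma \ref{simple} shows that homogeneous operators on the subspace are induced by homogeneous elements, and we take supercommutators. Suppose that $X$ has a proper nonzero $F\ot R_{\bar0}$-submodule $Y$. Then $Y+R_{\bar1}Y$ and $Y\cap R_{\bar1}Y$ are $F\ot R$-submodules, so $X=Y\oplus R_{\bar1}Y$ is graded. Hence in (2) the module $X$ is simple over $F\ot R_{\bar0}$, and we apply Lemma \ref{simple} to $R_{\bar0}$. If moreover $\dim X<\infty$, the image of $F\ot R_{\bar1}$ is a nonzero ideal of $\End X$, hence all of it. The image of $L_F$ is then spanned by all commutators and anticommutators. This gives (3), the graded case being clear.
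\end{proof}

Call an operator $t$ on a finite dimensional space \textit{resonant} if it has eigenvalues $\alpha_1,\dots,\alpha_4$, not necessarily distinct, such that
\begin{equation}\label{res}
\alpha_1+\alpha_2=\alpha_3+\alpha_4,\qquad (t-\alpha_1)(t-\alpha_2)(t-\alpha_3)(t-\alpha_4)=0.
\end{equation}
The scheme of such tuples $(t,\alpha_1,\dots,\alpha_4)$ is finite over the space of matrices. So the resonant matrices of a given size form a closed set defined over $\mathbb Z$. The next lemma accounts for the list of exceptional representations.

\begin{lem}\label{nonres}
If $R$ is admissible and $Y$ is a finite dimensional representation, then some element of $L_F$ is not resonant on $Y$.
\end{lem}

\begin{proof}
Suppose that all are resonant. Each then has at most four eigenvalues, so by Lemma \ref{image} the composition factors of $Y$ have dimension $3$ or $4$. Let $X$ be a factor of largest dimension. We claim that an element $t\in L_F$ with distinct eigenvalues on $X$ has no further eigenvalue on $Y$. This is clear if $\dim X=4$.

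Let $\dim X=3$, and let $p_X(z)$ be the characteristic polynomial on $X$, with coefficients regarded as polynomial functions on the image of $L_F$ in $\End Y$. By Lemma \ref{image} it is separable. It is either irreducible or, in dimension $2|1$ or $1|2$, of the form $(z^2-az+b)(z-a)$ with the first factor irreducible; the irreducibility is seen on companion matrices. The same holds for any other factor $X'$. As $p_Xp_{X'}$ has at most four distinct roots, $p_X$ and $p_{X'}$ have a common divisor of degree at least $2$. Hence $p_X=p_{X'}$, and the claim follows.

Let $\mathfrak h$ be the space of diagonal matrices $\mathrm{diag}(\tau_i)$ in the image of $L_F$ in $\End X$, for a basis that is homogeneous if $X$ is graded. By the claim, $\mathfrak h$ is covered by the hyperplanes $\tau_i=\tau_j$ $(i\neq j)$ and $\tau_i+\tau_j=\tau_k+\tau_l$, where $\{i,j,k,l\}$ is the set of all indices. So it lies in one of them. By Lemma \ref{image}, $\mathfrak h$ is then a hyperplane $\sum\pm\tau_i=0$, and $X$ is graded or $\chr F=2$. Up to order, the vector of signs is proportional to $(1,1,-1,-1)$ or to $(2,-1,-1)$. The first possibility gives (b) or (c), and the second gives (a). This is a contradiction.
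\end{proof}

\subsection{Generic elements}

Let $B$ be a ring and $\Lambda$ a set of central indeterminates. We call a two-sided ideal of $B[\Lambda]$ \textit{large} if the coefficients of its elements span $B$ additively. The following lemma is a form of McCoy's theorem \cite{Mc}.

\begin{lem}\label{mccoy}
Let $M$ be a left $B$-module. A large ideal annihilates no nonzero element of $M[\Lambda]$. The intersection of two large ideals is large.
\end{lem}

\begin{proof}
Let $I$ be large, and choose $\phi\neq0$ with $I\phi=0$ and with the fewest terms. Let $m$ be its leading coefficient for a monomial order. If $b\in B$ and $bm=0$, then $b\phi=0$ by minimality. The leading coefficient of any $f\in I$ kills $m$, hence kills $\phi$. Removing that term and repeating, we see that all coefficients of $f$ kill $\phi$. So $\phi=0$, a contradiction. If $I,J$ are large, let $M$ be the quotient of $B$ by the span of the coefficients of $IJ$. Then $IJ\cdot\bar1=0$, so $\bar1=0$ by the first assertion, used twice.
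\end{proof}

Let $\Gamma$ be the exterior algebra over $K$ on countably many odd variables, and let $\wt K=\Gamma[\lambda_1,\lambda_2,\dots]$, with the $\lambda_i$ even. For a $K$-supermodule $V$ put $\wt V=\wt K\ot V$. Multilinear maps extend by the sign rule, and $\wt L=[\wt R,\wt R]$. A multilinear identity for even elements of $\wt R$ is equivalent to its signed version for homogeneous elements, as one sees by multiplying odd arguments by new odd variables.

A \textit{form} is a left $\wt K$-linear map $\phi:\wt R\to\wt V$ such that only finitely many monomials in the variables occur in $\phi(R)$. We regard $\wt R$ as $(\Gamma\ot R)[\lambda_1,\lambda_2,\dots]$ and apply Lemma \ref{mccoy} to $M=\Hom_K(\Gamma\ot R,\Gamma\ot V)$, with $(c\phi)(r)=\phi(rc)$. This gives:
\begin{equation}\label{D}
\text{a form that vanishes on a large ideal of $\wt R$ is zero.}
\end{equation}

For a tensor $E=\sum p_i\ot q_i$ we write $E(r)=\sum p_irq_i$. Given an even $t\in\wt R$, write $a'=[t,a]$, so that $(ta)'=ta'$ and $(at)'=a't$. Let $\mfl(t)$ be the left ideal spanned by all $ab''$, and define the two-sided ideal
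$$I_n(t)=\{E(t^n)\mid E\in\wt R\ot\wt R,\ E(1)=E(t)=\dots=E(t^{n-1})=0\}.$$
If $E(1)=E(t)=0$, then $E(t^2)=\sum p_iq_i''=-\sum p_i'q_i'$. Hence
\begin{equation}\label{incl}
I_2(t)\subseteq\mfl(t)\cap\mathrm{span}\{a'b'\mid a,b\in\wt R\}.
\end{equation}

To produce elements of these ideals we use the determinant
$$\det(a_{ij})=\sum_\sigma\mathrm{sgn}(\sigma)\,a_{0\sigma(0)}\cdots a_{n\sigma(n)}.$$
Over any ring it is multilinear in the rows, and multilinear and alternating in the columns. For polynomials $f_0,\dots,f_n$ of degree at most $n$ in a central indeterminate $\zeta$, let $\det(f_0,\dots,f_n)$ be the determinant whose rows are their coefficient vectors. By column operations, $\zeta^j\det(f_0,\dots,f_n)$ lies in the two-sided ideal generated by the $f_i$, for $0\leq j\leq n$. The same applies to binary forms of degree $n$.

For arbitrary $E_i\in R\ot R$ we consider expressions of three types:
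\begin{align*}
c_n(t)&=\det\big(E_i(t^j)\big)_{0\leq i,j\leq n},\\
g(t)&=\det\big(E_0(P),\ \zeta E_1(P),\ E_2(P),\ \zeta E_3(P)\big),\qquad P=(t-\zeta)^2,\\
e(t,s)&=\det\big(\mu^{3-i}\nu^i\,g_{ik}(\mu t+\nu s)\ :\ 0\leq i\leq3,\ k=2,3\big).
\end{align*}
Here $g$ is homogeneous of degree $4$, the $g_{ik}$ are any eight expressions of type $g$, and the last determinant is that of eight binary forms of degree $7$ in $\mu,\nu$. All three expressions are homogeneous in their arguments and multilinear in the tensors $E_i$ that occur. They have the following properties:
\begin{equation}\label{elim}
\begin{gathered}
c_n(t)\in I_n(t),\qquad \wt R\,g(t)\,\wt R\subseteq\mfl(t),\\
\mu^7\wt R\,e(t,s)\,\wt R+\nu^7\wt R\,e(t,s)\,\wt R\subseteq\mfl(\mu t+\nu s).
\end{gathered}
\end{equation}
The first holds because $\det$ is alternating in the columns. For the second, $g(t)$ lies in the ideal of $\wt R[\zeta]$ generated by $P$. The additive map $r\zeta^k\mapsto rt^k$ fixes $\wt R$ and sends $aPb\,\zeta^k$ to $a(bt^k)''$. The third property follows from the second.

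\begin{lem}\label{gen}
Let $d(R)\geq3$. There are $t_1,\dots,t_N\in L_{\bar0}$ such that, with $T=\sum\lambda_it_i$ and $S=\sum\lambda_{N+i}t_i$, the following statements hold.

(1). The coefficients of the elements $c_2(T)$ generate the unit ideal of $R$.

(2). If $R$ is admissible, so do the coefficients of the elements $e(T,S)$.

(3). If $R$ is admissible, then on each representation of dimension at most $16$ some $F$-linear combination of the $t_i$ is not resonant.
\end{lem}

\begin{proof}
Each property persists when the family is enlarged, so we treat them separately. Suppose that (1) or (2) fails for every finite family. Then all the coefficients in question generate a proper ideal. By Lemma \ref{simple}, there is an irreducible $X$ on which $c_2(t)$, respectively $e(t,s)$, vanishes for all $t,s\in L_F$. By multilinearity this remains true for tensors $E_i$ over $F\ot R$.

Given nonzero vectors $\varepsilon_1,\varepsilon_2,\dots$ in $X$, choose $p_i,q_i\in F\ot R$ with $q_i\varepsilon_1=\varepsilon_i$ and $p_i\varepsilon_i=\varepsilon_1$, and put $D_i=p_i\ot q_i$. If $r\varepsilon_i=\alpha\varepsilon_i$, then $D_i(r)\varepsilon_1=\alpha\varepsilon_1$. Our determinants, formed with the $D_i$, therefore act on $\varepsilon_1$ as commutative determinants whenever the $\varepsilon_i$ are eigenvectors of their arguments. If $\dim X>n\geq2$, Lemma \ref{image} gives $t\in L_F$ with $n+1$ distinct eigenvalues. The Vandermonde determinant then shows that
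\begin{equation}\label{vdm}
\text{some $c_n(t)$, with $t\in L_F$, has a nonzero eigenvalue on $X$.}
\end{equation}
This proves (1).

For (2), choose $t,s\in L_F$ with common eigenvectors $\varepsilon_1,\varepsilon_2,\varepsilon_3$ such that the eigenvalues $\ell_i$ of $\mu t+\nu s$ give independent linear forms $\ell_1-\ell_2$, $\ell_1-\ell_3$. By Lemma \ref{image} this is possible unless $X$ is of type (a). Form $g_{ik}$ with $E_0=E_1=D_1$ and $E_2=E_3=D_k$. Then $g_{ik}(\mu t+\nu s)$ acts on $\varepsilon_1$ as the resultant $\pm(\ell_1-\ell_k)^4$. Up to sign, $e(t,s)$ acts as the resultant of these two quartics, which is nonzero.

For (3), the representations of a given finite dimension are the points of an affine $K$-scheme. Those on which all combinations of a given finite family are resonant form a closed subset. By Lemma \ref{nonres} these subsets have empty intersection, so one of them is empty by quasi-compactness.
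\end{proof}

From now on $d(R)\geq3$, and $t_1,\dots,t_N$ are fixed. An even element of $\wt R$ is \textit{generic} if it has the form $t=\sum\lambda_{k_i}t_i+t_0$, where the $\lambda_{k_i}$ form a set $\Lambda$ of $N$ distinct variables not occurring in $t_0$. Taking terms of top degree in $\Lambda$, we see that $I_2(t)$ is then large. It is also large in $B[\Lambda]$, where $B$ is the subring of elements free of $\Lambda$. In the same way, if $R$ is admissible and $t,s$ are generic with no variable in common, the elements $e(t,s)$ generate a large ideal. A polynomial identity valid for generic $t$ holds for all even $t$, by setting $\Lambda=0$.

\begin{lem}\label{perfect}
The Lie superalgebra $L$ is perfect, and a cyclic cocycle that vanishes on $L\times L$ is zero.
\end{lem}

\begin{proof}
Let $t$ be generic. We have
\begin{equation}\label{basic}
[ta',b']-[a',b't]=(a'b')'.
\end{equation}
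So the form $r\mapsto[t,r]$, with values in $\wt K\ot(L/[L,L])$, vanishes on $I_2(t)$. By \eqref{D} it is zero, and thus $L=[L,L]$. Likewise, a cyclic cocycle satisfies $h(t,a'b')=h(ta',b')-h(a',b't)$. If it vanishes on $L\times L$, then $h(t,\cdot)=0$ for generic $t$, so $h=0$.
\end{proof}

\section{A vanishing criterion}

In this section and the next, $R$ is admissible and $U$ is either $L$ or $R$. Fix an even $t\in\wt U$. For a multilinear expression in $a_1,\dots,a_k$, let $x_i$ and $y_i$ denote the substitutions $a_i\mapsto ta_i$ and $a_i\mapsto a_it$. These $2k$ operators commute.

Let $\Phi_t(a_1,\dots,a_k)$ be obtained from a $K$-multilinear map $U^n\times R^k\to V$ by extending scalars to $\wt K$ and putting $t$ in the first $n$ places. Choose $\pi_1,\dots,\pi_4$ among the $x_i,y_i$, with repetition allowed, and write $\prod_i(z-\pi_i)=\sum_{j=0}^4\chi_jz^j$.

\begin{prop}\label{van}
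Suppose that, for every even $t\in\wt U$,
\begin{enumerate}
\item[(i)] $(\pi_1+\pi_2-\pi_3-\pi_4)\Phi_t=0$;
\item[(ii)] $\sum_j(\chi_j\Phi_t)(\dots,at^jb,\dots)=0$ for all $a,b\in\wt R$, in each of the $k$ places.
\end{enumerate}
Then $\Phi_t=0$ for every even $t\in\wt U$.
\end{prop}

\begin{proof}
We first reduce to a quotient of $R$ with small irreducible representations. By (ii), $\Phi_t$ vanishes when one argument lies in $I_4(t)$. Let $T_1$ be any finite combination of elements of $L_{\bar0}$ whose coefficients are new even variables, and let $\nu$ be another new even variable. Put $\psi(r)=\Phi_{t+\nu T_1}(\dots,r,\dots)$, the other arguments being in $R$. This map has degree at most $n$ in $\nu$ and vanishes on $I_4(t+\nu T_1)$. The top coefficient of $c_4(t+\nu T_1)$ is $c_4(T_1)$. Hence, for $b\in R$, the map $r\mapsto\psi(r\,c_4(T_1)\,b)$ has degree at most $n-1$, and it vanishes on the same ideal. We repeat this $n+1$ times.

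It follows that all coefficients of $\Phi_t|_{R^k}$ factor through $\bar R^k$, where $\bar R$ is the quotient of $R$ by the ideal generated by the coefficients of all products of $n+1$ expressions $c_4(T_1)$, for all $T_1$. By \eqref{vdm}, the irreducible representations of $\bar R$ have dimension at most $4$.

Suppose that the conclusion fails. Then $\Phi_t|_{R^k}\neq0$ for some $t=T+\sum\kappa_jr_j$, where $T=\sum\lambda_it_i$, the $r_j\in U$ are homogeneous, and the $\kappa_j$ are new variables of the same parities. Expand in the $\kappa_j$, and let
$$\phi\in\Hom_K(\bar R^{\ot k},V)[\lambda_1,\dots,\lambda_N]$$
be a nonzero coefficient of least degree. It satisfies (i) and (ii) with $T$ in place of $t$.

The ungraded algebra $\mathcal R=(\bar R\ot\bar R^{\mathrm{op}})^{\ot k}$ acts on $\Hom_K(\bar R^{\ot k},V)$ by multiplying the arguments. Let $M$ be the submodule generated by the coefficients of $\phi$. By Lemma \ref{simple}, $F\ot M$ has a simple quotient $W$ for some $F$. For $\lambda$ in a nonempty open set $\Omega\subseteq F^N$, the image $w\in W$ of $\phi(\lambda)$ is nonzero. Now write $t=T(\lambda)\in L_F$, and let $x_i,y_i$ be its $2k$ actions on $W$. If $v$ is any one of them, (ii) gives
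\begin{equation}\label{W}
\textstyle\sum_j v^j\,a\,\chi_jw=0
\end{equation}
for all $a$ in the tensor factor belonging to $v$. The other factors commute with $v$, so \eqref{W} holds for all $a\in F\ot\mathcal R$.

Choose a linear functional $\theta$ on $W$ with $\theta(w)=1$. For any $w_1\in W$, Lemma \ref{simple} gives $a$ with $a\chi_jw=\theta(\chi_jw)w_1$ for all $j$. So each $v$ satisfies a monic quartic on $W$. Multiplying $w$ by a polynomial in the $x_i,y_i$ preserves (i) and \eqref{W}, so we may assume that $w$ is a common eigenvector. Let $\alpha_j$ be the eigenvalue of $\pi_j$ on $w$. Then $\alpha_1+\alpha_2=\alpha_3+\alpha_4$, and \eqref{W} gives $\prod_j(v-\alpha_j)=0$ on $W$ for each $v$.

Let $C$ be the quotient of $F\ot\bar R$ by the common kernel of its $2k$ actions on $W$. It does not depend on $\lambda$. We have shown that \eqref{res} holds in $C$, and that no $t-\alpha_j$ is invertible in $C$. Since $t$ is algebraic, $t-\alpha_j$ has no left inverse. So $\alpha_j$ is an eigenvalue of $t$ on some simple $C$-module $X_j$.

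Choose $\lambda\in\Omega$ for which the number of distinct $\alpha_j$ is greatest, and fix the corresponding $Y=X_1\oplus\dots\oplus X_4$. Then $\dim Y\leq16$. On a nonempty open subset of $\Omega$, the operator $T(\lambda)$ has at least that many eigenvalues on $Y$. There all its $\alpha_j$ are eigenvalues on $Y$, so it is resonant. Resonance is a closed condition, so $T(\lambda)$ is resonant on $Y$ for every $\lambda$. This contradicts Lemma \ref{gen}(3).
\end{proof}

Taking $k=1$ and $(\pi_1,\dots,\pi_4)=(x_1,y_1,x_1,y_1)$, we obtain a special case:
\begin{equation}\label{one}
\text{if $\Phi_t(a''b'')=0$ for all $t,a,b$, then $\Phi_t=0$ for all $t$.}
\end{equation}

\section{Central extensions of $[R,R]$}

Let $\omega:L\times L\to V$ be a $2$-cocycle. In this section we assume that there is an even bilinear map $\gamma:U\times L\to V$ with
\begin{equation}\label{gamma}
\gamma(r,[u,v])=\omega([r,u],v)+(-1)^{|r||u|}\omega(u,[r,v])\qquad(r\in U,\ u,v\in L).
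\end{equation}
For $U=L$ we can take $\gamma=\omega$. For $U=R$ we will construct $\gamma$ in the next section. Given an even $t\in\wt U$, define
\begin{gather*}
G(a,b)=\omega(ta',b')-\omega(a',b't),\qquad\varphi(r)=\gamma(t,r'),\\
H(a,b)=\varphi(ab')-G(a,b).
\end{gather*}
Both $G$ and $H$ are homogeneous of degree $3$ in $t$. If $\omega$ is the restriction of a cyclic cocycle $h$, then $G(a,b)=h(t,a'b')$ and $H(a,b)=h(t,ab'')$. We will recover $h$ from these formulas.

\begin{lem}\label{bal}
We have $G(at,b)=G(a,tb)$ and $G(ta,b)-G(a,bt)=\varphi(a'b')$.
\end{lem}

\begin{proof}
Number the arguments $a,b,c$ by $1,2,3$, and put $\Delta_{ij}=x_i-y_j$. Let $\beta(a,b)=\omega(a',b')$, so that $G=\Delta_{12}\beta$, and let $\rho=\Delta_{21}G$. By \eqref{gamma}, $(x_1+x_2-y_1-y_2)\beta(a,b)=\gamma(t,[a',b'])$. Applying $\Delta_{12}$ and using \eqref{basic}, we get
\begin{equation}\label{wt}
(x_1+x_2-y_1-y_2)G(a,b)=\varphi(a'b').
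\end{equation}
The operator $\Delta_{21}$ kills $a'b'$, so $(x_1+x_2-y_1-y_2)\rho=0$.

Next apply $\Delta_{12}\Delta_{13}\Delta_{23}$ to the identity \eqref{coc} for $a',b',c'$. By \eqref{basic}, one of these three factors turns the three terms into $\beta(a,b'c')$, $\beta(a'b',c)$ and $\beta(b,a'c')$ respectively. The remaining factors give
\begin{equation}\label{M}
\Delta_{12}G(a,b'c')=\Delta_{23}G(a'b',c)+(-1)^{|a||b|}\rho(b,a'c').
\end{equation}
The operator $\Delta_{21}\Delta_{32}$ kills both terms containing $G$. If $z$ denotes the insertion of $t$ between $a$ and $c$, we obtain
$$(z-x_2)(z-y_2)(z-x_1)(z-y_3)\,\rho(b,ac)=0.$$
This is condition (ii) of Proposition \ref{van} for the second place of $\rho$, the $\pi_i$ being the four multiplications on the two arguments of $\rho$. Since $\rho$ is super skew-symmetric, (ii) also holds for the first place. Thus $\rho=0$, which is the first assertion. The second now follows from \eqref{wt}.
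\end{proof}

\begin{lem}\label{Hid}
We have $H(a,bc'')=H(at^2b,c)-2H(atb,ct)+H(ab,ct^2)$.
\end{lem}

\begin{proof}
By Lemma \ref{bal}, on $G(ab,c)$ and $G(a,bc)$ we may write $x=x_1$, $z=y_1=x_2$, $w=y_2=x_3$ and $y=y_3$. Put $Q(z)=(z-x)(z-y)$ and
$$\Psi(a,b,c)=Q(z)G(ab,c)-Q(w)G(a,bc).$$
Since $\rho=0$, equation \eqref{M} says that $(z-w)\Psi=0$. By Lemma \ref{bal},
$$(x-y)G(ab,c)=-Q(w)\varphi(abc),\qquad(x-y)G(a,bc)=-Q(z)\varphi(abc).$$
Hence $(x-y)\Psi=0$, and $\Psi$ satisfies (i) with $(\pi_1,\dots,\pi_4)=(x,z,y,w)$.

To check (ii), take a product of four elements. Let $x,y$ be the outer multiplications, and let $z_1,z_2,z_3$ insert $t$ in the three gaps. Let $G_i$ be the value of $G$ with the comma in gap $i$, and put $\Psi_{ij}=Q(z_i)G_j-Q(z_j)G_i$. Up to sign, this is $\Psi$ with commas in gaps $i$ and $j$, so $(z_i-z_j)\Psi_{ij}=0$. For distinct $i,j,k$ we have
$$Q(z_k)\Psi_{ij}+Q(z_i)\Psi_{jk}+Q(z_j)\Psi_{ki}=0.$$
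Therefore $(z_k-z_i)(z_k-z_j)Q(z_k)\Psi_{ij}=0$, which is (ii) in all three places. By Proposition \ref{van}, $\Psi=0$.

Finally, $Q(z)=(z-y)^2-(z-y)(x-y)$ gives
$$Q(z)G(ab,c)=(z-y)(w-y)(z+w-x-y)\varphi(abc)-(z-y)^2H(ab,c).$$
The same formula holds for $Q(w)G(a,bc)$, with last term $(w-y)^2H(a,bc)$. So $\Psi=0$ means that $(w-y)^2H(a,bc)=(z-y)^2H(ab,c)$, as claimed.
\end{proof}

The following lemma shows that $G(a,b)$ depends only on the product $a'b'$ when $t$ is generic, and that the resulting function extends to all of $\wt R$.

\begin{lem}\label{ht}
For each generic $t\in\wt U$ there is a unique form $h_t$ with $G(a,b)=h_t(a'b')$.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{D} and \eqref{incl}. We construct $h_t$ in three steps.

\textit{Step 1: definition on $\mfl(t)$.} Let $t\in\wt U$ be any even element for which $I_2(t)$ is large. If $E=\sum p_i\ot q_i$ and $E(1)=E(t)=0$, Lemma \ref{Hid} gives
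$$H(E(t^2)b,c)=\textstyle\sum_iH(p_i,q_ibc'').$$
So if $\sum b_jc_j''=0$, the form $r\mapsto\sum H(rb_j,c_j)$ vanishes on $I_2(t)$, hence at $r=1$. Thus $h_t(bc'')=H(b,c)$ defines a left $\wt K$-linear map on $\mfl(t)$. For each $c\in\mfl(t)$, the map $r\mapsto h_t(rc)$ is a form.

\textit{Step 2: additivity.} Let $t,s\in\wt U$ be generic with no variable in common, and let $e$ lie in the large ideal generated by the $e(t,s)$. Take new even variables $\mu,\nu$ and put $f=\mu t+\nu s$. The ideal $I_2(f)$ is large, and $\mu^7e,\nu^7e\in\mfl(f)$ by \eqref{elim}. The map $h_f$ is homogeneous of degree $1$ in $\mu,\nu$, and $\nu^7h_f(\mu^7e)=\mu^7h_f(\nu^7e)$. Hence
$$h_f(\mu^7e)=\mu^7(\mu v_1+\nu v_2),\qquad h_f(\nu^7e)=\nu^7(\mu v_1+\nu v_2),$$
with $v_1,v_2$ free of $\mu,\nu$. The definition in Step 1 is compatible with specializing $(\mu,\nu)$ to $(1,0)$, $(0,1)$ and $(1,1)$. This gives $h_t(e)=v_1$, $h_s(e)=v_2$ and $h_{t+s}(e)=v_1+v_2$. Applying \eqref{D} to $r\mapsto(h_{t+s}-h_t-h_s)(rc)$, we conclude that $h_{t+s}(c)=h_t(c)+h_s(c)$ wherever all three are defined.

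\textit{Step 3: extension to $\wt R$.} Let $t$ be generic, and let $s=\sum\lambda_{k_i}t_i$ be formed with a set $\Lambda$ of variables not occurring in $t$. Write $\wt R=B[\Lambda]$. By Lemma \ref{mccoy}, $J=I_2(s)\cap I_2(t+s)$ is large in $B[\Lambda]$. So $1=\sum_j\co_j(f_j)$, where $f_j\in J$ and $\co_j$ extracts the coefficient of some monomial in $\Lambda$. Let $\phi$ be the form given for $r\in B$ by
$$\phi(r)=\textstyle\sum_j\co_j\big(h_{t+s}(rf_j)-h_s(rf_j)\big).$$
Since $t\in B$, we have $I_2(t)=(I_2(t)\cap B)[\Lambda]$, and $h_t$ commutes with each $\co_j$. For $r\in I_2(t)\cap B$, Step 2 gives $\phi(r)=\sum_j\co_jh_t(rf_j)=h_t(r)$. Thus $\phi=h_t$ on $I_2(t)$, and then on $\mfl(t)$ by \eqref{D}. We write $h_t$ for $\phi$.

It remains to pass from $H$ to $G$. By Lemma \ref{bal},
$$h_t((ab'')')=H(ta,b)-H(a,bt)=\varphi((ab')')-\varphi(a'b')=\varphi(ab'').$$
By \eqref{D}, $h_t(r')=\varphi(r)$ for all $r$. So $G(a,b)=h_t((ab')'-ab'')=h_t(a'b')$.
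\end{proof}

\begin{prop}\label{h}
There is a unique even bilinear map $h:U\times R\to V$ such that
\begin{equation}\label{star}
\omega(tu,v)-\omega(u,vt)=h(t,uv)\qquad\text{for all even }t\in\wt U\text{ and }u,v\in[t,\wt R].
\end{equation}
\end{prop}

\begin{proof}
Let $t=T+\sum\kappa_jr_j$, with $r_j\in U$ homogeneous and $\kappa_j$ new variables of the same parities. For $a,b\in R$, the elements $G(a,b)$ and $a'b'$ are homogeneous of degrees $3$ and $2$ in the variables. By uniqueness, $h_t$ is even and $h_t|_R$ is homogeneous of degree $1$. Uniqueness also gives $h_{\sigma t}(c)=\sigma h_t(c)$ for $c\in R$ and every substitution $\sigma$ of the variables such that $\sigma t$ is generic. Setting variables equal to zero, we find that
$$h_t(c)=h_T(c)+\textstyle\sum_j\kappa_jh(r_j,c),$$
where $h(r_j,c)\in V$ depends only on $r_j$ and $c$. The substitutions $\kappa_2\mapsto\alpha\kappa_1$, $\alpha\in K$, show that $h$ is linear in its first argument. Setting $\lambda_1=\dots=\lambda_N=0$ gives \eqref{star} for $\sum\kappa_jr_j$, and every even element of $\wt U$ arises from such a sum by substitution. The uniqueness of $h$ follows from that of $h_t$.
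\end{proof}

\section{Universal central extension of $[R,R]$, $d(R)\geq3$}

In the next two lemmas $R$ is admissible and $\omega$ is an arbitrary $2$-cocycle of $L$. We apply Proposition \ref{h} twice, first with $U=L$ and then with $U=R$.

\begin{lem}\label{ext}
There is an even bilinear map $h:R\times R\to V$ that extends $\omega$ and satisfies \eqref{star} with $U=R$.
\end{lem}

\begin{proof}
Let $h:L\times R\to V$ be given by Proposition \ref{h} for $U=L$, and put $\theta=\omega-h$ on $L\times L$. For even $t\in\wt L$ and $u,v\in[t,\wt R]$, equation \eqref{star} and skew-symmetry give
$$h(t,[u,v])=\omega([t,u],v)+\omega(u,[t,v])=\omega(t,[u,v]).$$
So $\Theta(a,b)=\theta(t,[a,b])$ satisfies $\Theta(a',b')=0$. By \eqref{basic} and \eqref{D}, $\theta(t,r')=0$ for all $r$, first for generic $t$ and then for all $t$. Taking $r=[a',b]$, we get $\Theta(a'',b)=0$. Since $\Theta(ab,c)=\Theta(a,bc)\pm\Theta(b,ca)$, it follows that $\Theta(a''b'',c)=0$. By \eqref{one}, applied for each $c\in R$, we have $\Theta=0$. Thus $h=\omega$ on $L\times L$.

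Let $r\in\wt L$ be even, and let $\mu$ be a new even variable. In $G(a,b)=h(t,a'b')$ replace $t,a,b$ by their images under $1+\mu\,\mathrm{ad}\,r$, and take the coefficient of $\mu$. By \eqref{coc} and \eqref{basic}, we obtain
$$\omega(r,[t,c])=h([r,t],c)+h(t,[r,c])$$
for $c=a'b'$. By \eqref{D} and specialization, this holds for all $c\in\wt R$ and all even $t\in\wt L$. For even $c$ it reads
$$-h([r,t],c)=\omega([c,r],t)+\omega(r,[c,t]).$$
Hence $\gamma(c,v)=-(-1)^{|c||v|}h(v,c)$ satisfies \eqref{gamma} with $U=R$. Proposition \ref{h} now gives a map on $R\times R$, which extends $h$ by uniqueness.
\end{proof}

\begin{lem}\label{iscyc}
The map $h$ of Lemma \ref{ext} is a cyclic cocycle.
\end{lem}

\begin{proof}
Let $t$ be generic and $f=t+\mu t^n$, with $\mu$ a new even variable. The ideal $I_2(f)$ is large, since $c_2(f)$ has constant term $c_2(t)$ in $\mu$. We also have $[f,\wt R]\subseteq[t,\wt R]$. For $u,v\in[f,\wt R]$, a telescoping sum of instances of \eqref{star} gives
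$$h(f,uv)=\omega(fu,v)-\omega(u,vf)=h(t,uv)+\mu\textstyle\sum_{i+j=n-1}h(t,t^iuvt^j).$$
By \eqref{D} and specialization, $h(t^n,c)=\sum_{i+j=n-1}h(t,t^ict^j)$ for all even $t$ and all $c$.

From now on let all arguments be even, and put
$$\tau(a,b,c)=h(ab,c)-h(a,bc)-h(b,ca),\qquad k(a,c)=\tau(t,a,c).$$
The case $n=2$ says that $\tau$ is alternating in its first two arguments. Linearize the case $n=3$, and subtract the formula for $h(t^2a+at^2,c)$ given by the case $n=2$. The result is
$$h(tat,c)=h(a,tct)+h(t,atc+cta).$$
This can be written both as $\tau(ta,t,c)+\tau(t,a,tc)=0$ and as $\tau(t,at,c)+\tau(a,t,ct)=0$. Hence
\begin{equation}\label{k}
k(ta,c)=k(a,tc),\qquad k(at,c)=k(a,ct).
\end{equation}
Direct expansion gives $\Delta_{13}\tau(a,b,c)=k(ab,c)-k(a,bc)$. Interchanging $a$ and $b$ gives $\Delta_{23}\tau(a,b,c)=k(b,ac)-k(ba,c)$. Therefore
$$\Delta_{23}\big(k(ab,c)-k(a,bc)\big)=\Delta_{13}\big(k(b,ac)-k(ba,c)\big).$$
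Apply $(x_1-x_2)(y_1-y_3)$. By \eqref{k} this kills the last three terms, and it leaves $k(a'b'',c)=0$. In every term of this identity $a,b,c$ occur in the same order, so it holds for all parities. By \eqref{one}, $k=0$. Thus $\tau=0$, which is the second relation in \eqref{cyc}.

Taking $c=1$ in that relation gives $h(ab,1)=h(a,b)+(-1)^{|a||b|}h(b,a)$ for homogeneous $a,b$. So the form $h(\cdot,1)$ vanishes on $\wt L\wt L$, which contains $I_2(T)$. It is zero by \eqref{D}, and $h$ is super skew-symmetric.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a commutative ring, and let $R$ be a unital associative $K$-superalgebra with $d(R)\geq3$. Then $[R,R]$ is perfect. The central extension
$$0\longrightarrow\HC_1(R)\longrightarrow\la R,R\ra\longrightarrow[R,R]\longrightarrow0$$
is universal if and only if $R$ has no exceptional representation. In particular, it is universal whenever $d(R)\geq5$.
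\end{thm}

\begin{proof}
Perfectness is Lemma \ref{perfect}. If $R$ has no exceptional representation, universality follows from Lemmas \ref{crit}, \ref{perfect}, \ref{ext} and \ref{iscyc}.

Conversely, let $X$ be exceptional. We use the known exceptional cocycles of $\mfsl_3$, $\mfsl_4$ and $\mfsl_{2|2}$; compare \cite{vdK,GS,CS}. For matrices $u,v$ put
$$\psi(u,v)=\begin{cases}u_{12}v_{13}-u_{13}v_{12}&\text{in case (a)},\\ u_{13}v_{24}+u_{24}v_{13}-u_{14}v_{23}-u_{23}v_{14}&\text{in cases (b) and (c)}.\end{cases}$$
Divide the matrices into blocks of sizes $1,2$ in case (a), and $2,2$ otherwise. Then $\psi$ depends only on the upper right blocks, so the cocycle identity reduces to invariance under block diagonal matrices $\mathrm{diag}(P_1,P_2)$. Such a matrix acts on $\psi$ by $2\tr P_1-\tr P_2$ in case (a), and by $\tr P_1-\tr P_2$ otherwise. These scalars vanish on $\mfsl_3(F)$, $\mfsl_4(F)$ and $\mfsl_{2|2}(F)$ in the respective cases.

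Pull $\psi$ back to $L$, and place its value on $(u,v)$ in the summand of parity $|u|+|v|$ of $V=F^{1|1}$. This gives a $2$-cocycle $\omega$. If $\omega$ extended to a cyclic cocycle $h$, we would have $G(a,b)=h(t,a'b')$, and so $\rho=\Delta_{21}\Delta_{12}\,\omega(a',b')$ would vanish for all even $t\in\wt R$. By Lemmas \ref{simple} and \ref{image}, we can specialize $t$ to a diagonal matrix with distinct entries $\tau_i$, and $a,b$ to matrix units $E_{ij},E_{kl}$. We get
$$(\tau_i-\tau_j)(\tau_k-\tau_l)(\tau_i-\tau_l)(\tau_k-\tau_j)\,\psi(E_{ij},E_{kl})=0.$$
This is false for $(E_{12},E_{13})$ in case (a), and for $(E_{13},E_{24})$ in cases (b) and (c). By Lemma \ref{crit}, the extension is not universal.
\end{proof}

\section{Universal central extensions of $\mfsl_{m|n}(A)$, $m+n\geq1$}

Let $A$ be an associative $K$-superalgebra and $R=M_{m|n}(A)$, with $|E_{ij}(a)|=|i|+|j|+|a|$. For every $m+n\geq1$ we put $\mfsl_{m|n}(A)=[R,R]$. Morita equivalence gives $d(R)=(m+n)\,d(A)$. Interchanging $m$ and $n$ does not change $R$ up to isomorphism, so we assume $m\geq1$. The following Morita invariance is well known. We include a proof because $K$ and $A$ are unrestricted.

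\begin{lem}\label{morita}
The map $\iota:\la A,A\ra\to\la R,R\ra$ induced by $a\mapsto E_{11}(a)$ restricts to an isomorphism $\HC_1(A)\cong\HC_1(R)$.
\end{lem}

\begin{proof}
Work in total parity $p$, and put $\epsilon=(-1)^{p+1}$. Both sign factors in \eqref{cyc} then equal $\epsilon^{|a|}$. Hence $\tr\la P,Q\ra=\sum_{i,j}\epsilon^{|i|}\la P_{ij},Q_{ji}\ra$ is well defined, and $\tr\circ\,\iota=\mathrm{id}$. Let $u_i=E_{i1}(1)$ and $v_i=E_{1i}(1)$, so that $\sum u_iv_i=1$. We have $\iota\tr\la P,Q\ra=\sum\epsilon^{|i|}\la v_iPu_j,v_jQu_i\ra$. Expanding the first argument by \eqref{cyc} gives
$$\iota\tr\la P,Q\ra=\la P,Q\ra+\sum_i\epsilon^{|i|}\la v_i,PQu_i\ra+\epsilon^{|P|}\sum_j\la u_j,v_jQP\ra.$$
Moreover, $0=\la1,Z\ra=\sum_j\big(\la u_j,v_jZ\ra+\epsilon^{|j|}\la v_j,Zu_j\ra\big)$. Thus
$$\iota\tr\xi=\xi+\textstyle\sum_i\epsilon^{|i|}\la v_i,(\partial\xi)u_i\ra,$$
and $\iota\tr$ is the identity on $\HC_1(R)$.
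\end{proof}

For $m+n\geq3$, the Steinberg superalgebra $\mfst_{m|n}(A)$ has generators $F_{ij}(a)$, $i\neq j$, linear in $a$, and relations $[F_{ij}(a),F_{kl}(b)]=\delta_{jk}F_{il}(ab)$ for $i\neq l$. It is perfect. It is a central extension of $\mfsl_{m|n}(A)$ by \cite[Proposition 4.1]{CS}, whose proof is valid over every $K$.

\begin{thm}\label{matrix}
Let $K$ be a commutative ring, $A$ a unital associative $K$-superalgebra, and $m+n\geq1$. Suppose that $(m+n)\,d(A)\geq5$ or, more generally, that $M_{m|n}(A)$ is admissible. Then $\mfsl_{m|n}(A)$ is perfect, and the kernel of its universal central extension is $\HC_1(A)$. If $m+n\geq3$, this extension is $\mfst_{m|n}(A)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma \ref{morita}. For $i\neq l$, relation \eqref{cyc} applied to $E_{ij}(a)=E_{ii}(1)E_{ij}(a)$ gives
$$\la E_{ij}(a),E_{kl}(b)\ra=\delta_{jk}\la E_{ii}(1),E_{il}(ab)\ra.$$
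So $F_{ij}(a)\mapsto\la E_{ii}(1),E_{ij}(a)\ra$ defines a homomorphism of central extensions $\mfst_{m|n}(A)\to\la R,R\ra$. Its source is perfect and its target is universal, so it is an isomorphism.
\end{proof}

\begin{rem}
Both numerical bounds in Theorem \ref{main} are optimal over every $K\neq0$. The superalgebra $M_{2|2}(K)$ has $d=4$ and has an exceptional representation. The superalgebra $M_{1|1}(K)$ has $d=2$, and $\mfsl_{1|1}(K)$ is not perfect.

More generally, let $A$ be purely even and $R=M_{1|1}(A)$. If $d(A)=1$, then $\mfsl_{1|1}(A)$ is not perfect, since its image spans some $\mfsl_{1|1}(F)$. If $d(A)=2$, it is perfect, but $\la R,R\ra$ is not universal. If $d(A)\geq3$, its universal central extension has kernel $\HC_1(A)$.
\end{rem}

\begin{rem}
By the theorems of Amitsur--Levitzki and Kaplansky, a simple ring with a representation of dimension $n$ has dimension at most $n^2$ over its center. So for every simple unital algebra $R$ of dimension greater than $16$ over its center, the universal central extension of $[R,R]$ has kernel $\HC_1(R)$.

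An example is the algebra $\mathcal D(Z)$ of differential operators on a smooth connected affine complex variety $Z$ of dimension $n\geq1$. Wodzicki \cite{W} proved that $\HC_q(\mathcal D(Z))\cong\bigoplus_{i\geq0}H_{\mathrm{dR}}^{2n-q+2i}(Z)$. Hence the complex Lie algebra $\mathcal D(Z)$ is perfect. Its universal central extension has kernel $H^1_{\mathrm{dR}}(Z)$ if $n=1$, and it is centrally closed if $n\geq2$.
\end{rem}

\end{document}
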